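\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Area}{\mathrm{Area}}

\begin{document}
\title{A Calabi--Yau argument for manifolds with densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Munteanu and Wang proved that a complete noncompact manifold with $\Ric_f\geq\frac12$ and $|\nabla f|^2\leq f$ has at most Euclidean and at least linear volume growth. We give a short proof, with explicit constants. The lower bound is obtained by testing the Laplacian comparison inequality of a distant point against a single function, and no Sobolev or logarithmic Sobolev inequality is needed. We also shorten the proofs of their exponential volume estimate and their two splitting theorems.
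\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n\geq2$ and let $f$ be a smooth function on $M$. The smooth metric measure space $(M,g,e^{-f}dv)$ has a weighted Laplacian $\Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle$ and a Bakry--\'Emery curvature $\Ric_f=\Ric+\Hess(f)$, see \cite{BE}. The two are linked by the Bochner formula
\begin{equation}\label{Boch}
\frac12\Delta_f|\nabla u|^2=|\Hess(u)|^2+\langle\nabla u,\nabla\Delta_fu\rangle+\Ric_f(\nabla u,\nabla u).
\end{equation}
A lower bound on $\Ric_f$ thus controls the weighted volume $\Vol_f(\Omega)=\int_\Omega e^{-f}dv$. Its effect on the Riemannian volume is less direct.

The motivating examples are the gradient shrinking Ricci solitons, for which $\Ric_f=\frac12g$. After a constant is added to $f$, they satisfy $|\nabla f|^2\leq f$ by \cite{H,Ch}. Cao and Zhou \cite{CZ} showed that their volume growth is at most Euclidean. Munteanu and Wang \cite{MW1} showed that, in the noncompact case, it is at least linear. They later removed the soliton equation from both results \cite[Theorem 1.4]{MW}. Our main purpose is to give a simple proof of that theorem, in the following explicit form. Here $\omega_n$ is the volume of the unit ball in $\mathbb{R}^n$.

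\begin{theorem}\label{Vol}
Suppose that the complete space $(M^n,g,e^{-f}dv)$ satisfies
\begin{equation}\label{C}
\Ric_f\geq\frac12\quad\text{and}\quad|\nabla f|^2\leq f.
\end{equation}
Then $\mu:=\int_Me^{-f}dv$ is finite, and the following hold for every $p\in M$.
\begin{enumerate}
\item For all $R>0$,
\[
\Vol(B_p(R))\leq\omega_ne^{f(p)}R^n.
\]
\item If $M$ is noncompact, then for all $R\geq1$,
\[
\Vol(B_p(R))\geq c_0R,\qquad c_0:=\frac{\mu}{32}\,e^{-(4n+\sqrt{f(p)})^2}.
\]
\end{enumerate}
\end{theorem}

Noncompactness is necessary in (2) and is implicit in \cite{MW}. As there, $c_0$ depends only on $n$, $f(p)$ and $\mu$, and we in fact bound the area of each sphere of radius at least $1$ from below.

The difficult part of the theorem is (2). Its proof in \cite{MW} begins with a sharp quadratic lower bound for $f$, an area comparison for nearby spheres, and a lower bound of order $\exp(-C\sqrt{R\ln R})$ for the volume of unit balls at distance $R$ from $p$. The logarithmic Sobolev inequality then yields a differential inequality with delay for the volume of annuli, and the result follows by contradiction. For solitons, Li and Wang \cite{LW} obtained a constant proportional to $\mu$, by means of a Sobolev inequality derived from the Ricci flow. See \cite{CMZ} for a survey. All earlier proofs known to us rest on a Sobolev or logarithmic Sobolev inequality.

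Our proof uses none of these steps. Its model is the classical argument for the theorem of Calabi \cite{Ca} and Yau \cite{Y} on manifolds with $\Ric\geq0$, in which one integrates the Laplacian of the distance $r=d(q,\cdot)$ from a remote point $q$. The new ingredient is the weight
\[
w=\exp\Big(\big(\sqrt{f(q)}-\tfrac r2\big)_+^2-f\Big),\qquad\text{where }x_+:=\max\{x,0\}.
\]
Under (\ref{C}), it satisfies
\[
e^{-f}\leq w\leq1\qquad\text{and}\qquad\mathrm{div}(w\nabla r)\leq E_q,
\]
with $E_q\to0$ in $L^1_{\mathrm{loc}}$ as $q\to\infty$. The flux of $w\nabla r$ is therefore bounded below by a weighted volume and above by an unweighted area.

Two ideas are taken from \cite{MW}: a comparison inequality involving $f$ only at the endpoints of a geodesic, and the observation that its Jacobian term becomes negligible after integration. The latter is used there for the splitting theorems. Both are proved below in a few lines. Part (1) follows from the comparison inequality just as in \cite{MW}; the constant $\omega_n$ was recorded by Cheng, Ribeiro and Zhou \cite{CRZ}.

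We also prove the other three principal results of \cite{MW}, which are Theorems 1.1, 1.5 and 1.6 there. For these we keep the original strategy and shorten the argument. The first allows any linear bound on $|\nabla f|$.

\begin{theorem}\label{Exp}
Suppose that the complete space $(M^n,g,e^{-f}dv)$ satisfies $\Ric_f\geq\lambda$ and $|\nabla f|\leq\alpha\,d(p,\cdot)+\beta$, with $\alpha,\beta\geq0$. There are constants $C_1,C_2>0$ such that, for all $R>0$,
\begin{enumerate}
\item $\Vol(B_p(R))\leq C_1e^{C_2\sqrt R}$ if $\alpha=\lambda$;
\item $\Vol(B_p(R))\leq C_1e^{\sqrt{(n-1)(\alpha-\lambda)}\,R}$ if $\alpha>\lambda$.
\end{enumerate}
\end{theorem}

The remaining two are weighted versions of the splitting theorem of Cheeger and Gromoll \cite{CG}. The linear growth rate of $f$ and the weighted volume entropy are
\[
a:=\limsup_{x\to\infty}\frac{|f(x)|}{d(p,x)},\qquad h_f(M):=\limsup_{R\to\infty}\frac{\ln\Vol_f(B_p(R))}{R}.
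\]

\begin{theorem}\label{Ent}
Suppose that the complete space $(M^n,g,e^{-f}dv)$ satisfies $\Ric_f\geq0$ and $h_f(M)=a\in(0,\infty)$. If $M$ is not connected at infinity, then it is isometric to $\mathbb{R}\times N$ with $N$ compact.
\end{theorem}

\begin{theorem}\label{Split}
Suppose that the complete space $(M^n,g,e^{-f}dv)$ satisfies $\Ric_f\geq\frac12$ and $f\leq\frac14d(\cdot,K)^2+C$, where $K$ is compact and $C$ is a constant. If some line meets $K$, then $M$ is isometric to $\mathbb{R}\times N$. If $M\setminus K$ has at least two unbounded components, then $M$ is isometric to $\mathbb{R}\times N$ with $N$ compact.
\end{theorem}

Section \ref{VU} contains the comparison inequality and the upper bounds. Section \ref{VL} completes the proof of Theorem \ref{Vol}. In Section \ref{SP}, both splitting theorems are deduced from one criterion.

\section{Laplacian comparison and volume upper bounds}\label{VU}

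Assume that $\Ric_f\geq\lambda$. Fix $q\in M$ and let $r=d(q,\cdot)$. In polar coordinates at $q$, write $dv=J(r,\xi)\,dr\,d\xi$ for $\xi\in S_qM$ and $0<r<\ell(\xi)$, where $\ell(\xi)$ is the distance to the cut point. Set $J=0$ for $r\geq\ell(\xi)$. We use the convention
\[
\Area(\partial B_q(t))=\int_{S_qM}J(t,\xi)\,d\xi,
\]
which counts only the part of the sphere outside the cut locus. By dominated convergence, this function of $t$ is right continuous.

Primes denote derivatives in $r$. Put $J_f:=e^{-f}J$ and, for $0<r<\ell(\xi)$,
\[
m:=(\ln J)'=\Delta r,\qquad H:=\ln\frac{J}{r^{n-1}}.
\]
The function $H$ is smooth up to $r=0$, where it vanishes. The standard Riccati inequality reads
\begin{equation}\label{Ricc}
m'+\frac{m^2}{n-1}\leq-\Ric(\nabla r,\nabla r)\leq f''-\lambda.
\end{equation}
Inequality (\ref{first}) below is equivalent to \cite[Proposition 2.1]{MW}.

\begin{proposition}\label{Comp}
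If $\Ric_f\geq\lambda$, then for $0<r<\ell(\xi)$,
\begin{align}
(rH)''&\leq r(f''-\lambda),\label{second}\\
(rH)'&\leq rf'-f+f(q)-\frac\lambda2r^2.\label{first}
\end{align}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Comp}]
Since $m=H'+\frac{n-1}r$, the left side of (\ref{Ricc}) equals $\frac1r(rH)''+\frac1{n-1}(H')^2$. This gives (\ref{second}), and integration from $0$ gives (\ref{first}).
\end{proof}

Next we put (\ref{first}) in weak form. The treatment of the error term comes from the proofs of \cite[Theorems 3.2 and 4.1]{MW}.

\begin{proposition}\label{Weak}
Let $\Ric_f\geq\lambda$, and define almost everywhere
\[
E_q:=\frac{(n-1-H)_+}{r},\qquad G_q:=\frac{f(q)-f}{r}-\frac\lambda2r+E_q.
\]
For every Lipschitz function $\phi\geq0$ with compact support in $M\setminus\{q\}$,
\begin{equation}\label{weak}
-\int_M\langle\nabla r,\nabla\phi\rangle e^{-f}dv\leq\int_MG_q\,\phi\,e^{-f}dv.
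\end{equation}
Moreover, $\int_\Omega E_q\,dv\to0$ as $q\to\infty$, for every compact set $\Omega$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Weak}]
As $(rH)'=H+r\Delta r-(n-1)$, inequality (\ref{first}) gives $(\ln J_f)'=\Delta_fr\leq G_q$. Hence
\[
(\phi J_f)'\leq(\phi'+G_q\phi)J_f.
\]
The integral of the left side over $(0,\ell(\xi))$ is nonnegative, because $\phi J_f$ is nonnegative and vanishes near $r=0$. Integrating also in $\xi$ proves (\ref{weak}).

For the last assertion, $-\ln J\leq1/J$ shows that
\[
rE_q\leq(n-1)(1+\ln r)+\frac1J\qquad\text{when }r\geq1.
\]
The values of $r$ on $\Omega$ lie in an interval of length $\mathrm{diam}\,\Omega$, so polar coordinates give $\int_\Omega J^{-1}dv\leq n\omega_n\,\mathrm{diam}\,\Omega$ for every $q$. Since $r\to\infty$ uniformly on $\Omega$ as $q\to\infty$, the assertion follows.
\end{proof}

For the two upper bounds we take $q=p$.

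\begin{proof}[Proof of Theorem \ref{Vol} (1)]
By (\ref{C}), $rf'\leq\frac14r^2+|\nabla f|^2\leq\frac14r^2+f$. Thus (\ref{first}) gives $(rH)'\leq f(p)$, and so $J\leq e^{f(p)}r^{n-1}$. Now integrate in $r$ and $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Exp}]
Fix $r_0>0$ below the injectivity radius at $p$. Integrating (\ref{Ricc}), we find $C>0$, independent of $\xi$, such that
\[
m(s)+\frac1{n-1}\int_{r_0}^sm^2\,dr\leq(\alpha-\lambda)s+C\qquad\text{for }r_0\leq s<\ell(\xi).
\]
Given $R\in(r_0,\ell(\xi))$, let $s$ be a maximum point of $J$ on $[r_0,R]$. Either $s=r_0$ or $m(s)\geq0$. In both cases, by the Cauchy--Schwarz inequality,
\[
\ln\frac{J(R)}{J(r_0)}\leq\int_{r_0}^sm\,dr\leq\sqrt{(n-1)R\,\big((\alpha-\lambda)R+C\big)}.
\]
If $\alpha=\lambda$, the right side is a multiple of $\sqrt R$. If $\alpha>\lambda$, it exceeds $\sqrt{(n-1)(\alpha-\lambda)}\,R$ by at most a constant. Integrating these bounds for $J$ proves the theorem.
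\end{proof}

\section{Volume lower bound}\label{VL}

Throughout this section we assume (\ref{C}). Then $f\geq0$, and $2\sqrt f$ is $1$-Lipschitz, being the limit of the $1$-Lipschitz functions $2\sqrt{f+\varepsilon}$.

\subsection{A preliminary estimate}

The following lemma serves only to express $c_0$ in terms of $\mu$. It is the usual proof that $\mu$ is finite \cite{M,WW}, with the constants recorded.

\begin{lemma}\label{Mass}
With $L:=4n+\sqrt{f(p)}$, we have $\mu\leq16\,e^{L^2}\,\Vol_f(B_p(\frac12))$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Mass}]
Use polar coordinates at $p$, in a direction with $\ell(\xi)>\frac14$. By (\ref{second}), $(r^2H')'=r(rH)''\leq r^2f''$. For $r\leq\frac14$ we have $|f'|\leq\sqrt{f(p)}+1$, and so
\[
r^2(H'-f')\leq-2\int_0^rtf'(t)\,dt\leq\big(\sqrt{f(p)}+1\big)r^2.
\]
Hence $(\ln J_f)'=H'-f'+\frac{n-1}r\leq L$ at $r=\frac14$. Also $(\ln J_f)''\leq-\frac12$ by (\ref{Ricc}). It follows that
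\[
J_f(r)\leq J_f(s)\,e^{L(r-s)-\frac14(r-s)^2}\qquad\text{for }\tfrac14\leq s\leq\tfrac12\leq r.
\]
This holds in every direction, since it is trivial when $r\geq\ell(\xi)$. Integrate in $r$ and $\xi$, using $\int_{\mathbb{R}}e^{Lt-t^2/4}dt=2\sqrt\pi\,e^{L^2}$, and average over $s$. The result is
\[
\mu-\Vol_f(B_p(\tfrac12))\leq8\sqrt\pi\,e^{L^2}\,\Vol_f(B_p(\tfrac12)),
\]
and $1+8\sqrt\pi<16$.
\end{proof}

\subsection{Area lower bound}

The next inequality is the main step. Its constant involves neither the dimension nor $f(p)$.

\begin{theorem}\label{Flux}
Suppose that $(M,g,e^{-f}dv)$ is complete and noncompact and satisfies (\ref{C}). For all $p\in M$ and $0<s\leq t$,
\[
\Vol_f(B_p(s))\leq2s\,\Area(\partial B_p(t)).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Flux}]
For $q\in M$, set
\[
r:=d(q,\cdot),\qquad b:=\big(2\sqrt{f(q)}-r\big)_+,\qquad w:=e^{\frac14b^2-f}.
\]
Since $2\sqrt f$ is $1$-Lipschitz, $0\leq b\leq2\sqrt f$. Therefore
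\begin{equation}\label{w}
e^{-f}\leq w\leq1.
\end{equation}
Moreover, $4f(q)\leq(r+b)^2\leq r^2+2rb+4f$. In Proposition \ref{Weak}, with $\lambda=\frac12$, this means that
\[
G_q\leq\tfrac12b+E_q.
\]
Let $\psi\geq0$ be Lipschitz with compact support in $M\setminus\{q\}$, and take $\phi=e^{b^2/4}\psi$ in (\ref{weak}). Almost everywhere, $\nabla\phi=e^{b^2/4}(\nabla\psi-\frac12b\psi\nabla r)$ and $|\nabla r|=1$. The term $\frac12\int_Mb\psi w\,dv$ thus appears on both sides, and cancelling it leaves
\begin{equation}\label{div}
-\int_Mw\,\langle\nabla r,\nabla\psi\rangle\,dv\leq\int_Mw\,E_q\,\psi\,dv.
\end{equation}

Now fix a compactly supported Lipschitz function $\eta\geq0$ that equals $1$ on $B_p(s)$. For $q$ outside its support, take $\psi=\chi\eta$, where
\[
\chi:=\min\big\{(d(q,p)+s-r)_+,\,2s\big\}.
\]
As $\chi$ is a nonincreasing function of $r$, we have $-\langle\nabla r,\nabla\chi\rangle\geq0$ almost everywhere. On $B_p(s)$ we have $|r-d(q,p)|<s$, so $-\langle\nabla r,\nabla\chi\rangle=1$ almost everywhere on that ball. By (\ref{w}) and (\ref{div}),
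\begin{align*}
\Vol_f(B_p(s))&\leq-\int_Mw\eta\,\langle\nabla r,\nabla\chi\rangle\,dv\\
&\leq\int_Mw\chi\,\big(\langle\nabla r,\nabla\eta\rangle+E_q\eta\big)\,dv\\
&\leq2s\int_M|\nabla\eta|\,dv+2s\int_ME_q\eta\,dv.
\end{align*}
Since $M$ is noncompact, we may let $q\to\infty$. The last integral tends to zero by Proposition \ref{Weak}.

Finally, let $\eta$ decrease linearly from $1$ to $0$ as $d(p,\cdot)$ goes from $t$ to $t+\varepsilon$. Then
\[
\Vol_f(B_p(s))\leq\frac{2s}{\varepsilon}\int_t^{t+\varepsilon}\Area(\partial B_p(\tau))\,d\tau,
\]
and the theorem follows as $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Vol} (2)]
Theorem \ref{Flux} with $s=\frac12$ and Lemma \ref{Mass} give
\[
\Area(\partial B_p(t))\geq\Vol_f(B_p(\tfrac12))\geq2c_0\qquad\text{for all }t\geq\tfrac12.
\]
Hence $\Vol(B_p(R))\geq2c_0(R-\frac12)\geq c_0R$ for $R\geq1$.
\end{proof}

On a normalized shrinking soliton, $f(p)\leq\frac n2$ at a minimum point $p$ of $f$. There $c_0\geq c(n)\mu$, so the argument also recovers the linear lower bound of Li and Wang \cite{LW}.

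\section{Splitting for linear and quadratic weights}\label{SP}

The following criterion combines the Busemann function arguments of \cite[Sections 3 and 4]{MW}, which in turn follow \cite{CG}. We use the strong maximum principle in this form: a locally Lipschitz weak solution of $\Delta_fu\geq0$ on a connected manifold is constant if it attains its maximum \cite[Theorem 8.19]{GT}.

\begin{proposition}\label{Crit}
Let $(M,g,e^{-f}dv)$ be complete with $\Ric_f\geq\lambda\geq0$. Suppose that $z_k$ is a bounded sequence, that $z_k$ lies on a minimizing geodesic from $x_k^-$ to $x_k^+$, and that $t_k^\pm:=d(z_k,x_k^\pm)\to\infty$. If, for some $c\in\mathbb{R}$,
\begin{equation}\label{ends}
f(x_k^\pm)\leq\frac\lambda2(t_k^\pm)^2\pm c\,t_k^\pm+o(t_k^\pm),
\end{equation}
then $M$ is isometric to $\mathbb{R}\times N$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Crit}]
Put $r_k^\pm:=d(x_k^\pm,\cdot)$ and $b_k^\pm:=t_k^\pm-r_k^\pm$. The functions $b_k^\pm$ are $1$-Lipschitz and vanish at $z_k$, and $b_k^++b_k^-\leq0$ by the triangle inequality. Along a subsequence, $z_k\to z$ and $b_k^\pm\to b^\pm$ locally uniformly. By (\ref{ends}), uniformly on compact sets,
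\[
\frac{f(x_k^\pm)-f}{r_k^\pm}-\frac\lambda2r_k^\pm\leq\lambda\,b_k^\pm\,\frac{t_k^\pm+r_k^\pm}{2r_k^\pm}\pm c+o(1)=\lambda b^\pm\pm c+o(1).
\]
Applying Proposition \ref{Weak} with $q=x_k^\pm$ and letting $k\to\infty$, we obtain
\begin{equation}\label{bus}
\Delta_fb^\pm\geq-\lambda b^\pm\mp c
\end{equation}
as distributions. The sum $u=b^++b^-$ satisfies $u\leq0$, $u(z)=0$ and $\Delta_fu\geq-\lambda u\geq0$. Hence $u\equiv0$. Now (\ref{bus}) gives $\Delta_fb^+=-\lambda b^+-c$, so $b^+$ is smooth.

Given $x\in M$, moving a unit distance towards $x_k^+$ raises $b_k^+$ by $1$. In the limit we find $y$ with $b^+(y)-b^+(x)=d(x,y)=1$. As $b^+$ is $1$-Lipschitz, $|\nabla b^+|(x)=1$. Formula (\ref{Boch}) then yields
\[
0=|\Hess(b^+)|^2-\lambda+\Ric_f(\nabla b^+,\nabla b^+)\geq|\Hess(b^+)|^2.
\]
Thus $\nabla b^+$ is a parallel unit field, and its flow gives an isometry from $\mathbb{R}\times\{b^+=0\}$ to $M$.
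\end{proof}

When $N$ is noncompact, the complement of any compact set in $\mathbb{R}\times N$ has just one unbounded component. In the two proofs below it therefore suffices to produce the splitting.

\begin{proof}[Proof of Theorem \ref{Ent}]
In polar coordinates at $p$, inequality (\ref{first}) with $\lambda=0$ reads
\[
\big(r(H-f)\big)'\leq f(p)-2f.
\]
If $f\geq-a'r-C$ on $M$ for some $a'\in(0,a)$, then integration gives $J_f\leq C'r^{n-1}e^{a'r}$, and so $h_f(M)\leq a'$. This contradicts the hypothesis. Hence there are points $x_k^-\to\infty$ with
\[
f(x_k^-)\leq(-a+o(1))\,d(p,x_k^-).
\]
Let $K$ be a compact set whose complement has at least two unbounded components. Choose $x_k^+$ with $d(p,x_k^+)\geq k$ in a component that does not contain $x_k^-$. By the definition of $a$,
\[
f(x_k^+)\leq(a+o(1))\,d(p,x_k^+).
\]
A minimizing geodesic from $x_k^-$ to $x_k^+$ meets $K$ at some point $z_k$, and $t_k^\pm=d(p,x_k^\pm)+O(1)$. Proposition \ref{Crit} applies with $\lambda=0$ and $c=a$.
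\end{proof}

\begin{proof}[Proof of Theorem \ref{Split}]
If $\gamma$ is a line with $\gamma(0)\in K$, take $x_k^\pm=\gamma(\pm k)$ and $z_k=\gamma(0)$. If $M\setminus K$ has two unbounded components, let $x_k^+$ tend to infinity in one and $x_k^-$ in the other, and choose $z_k\in K$ on a minimizing geodesic joining them. In either case $d(x_k^\pm,K)\leq t_k^\pm$, so $f(x_k^\pm)\leq\frac14(t_k^\pm)^2+C$. Proposition \ref{Crit} applies with $\lambda=\frac12$ and $c=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} D. Bakry and M. \'Emery, Diffusions hypercontractives, S\'eminaire de probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem{Ca} E. Calabi, On manifolds with non-negative Ricci curvature II, Notices Amer. Math. Soc. 22 (1975), A205.

\bibitem{CZ} H.-D. Cao and D. Zhou, On complete gradient shrinking Ricci solitons, J. Differential Geom. 85 (2010), 175--185.

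\bibitem{CMZ} P.-Y. Chan, Z. Ma and Y. Zhang, Volume growth estimates of gradient Ricci solitons, arXiv:2202.13302.

\bibitem{CG} J. Cheeger and D. Gromoll, The splitting theorem for manifolds of nonnegative Ricci curvature, J. Differential Geom. 6 (1971), 119--128.

\bibitem{Ch} B.-L. Chen, Strong uniqueness of the Ricci flow, J. Differential Geom. 82 (2009), 363--382.

\bibitem{CRZ} X. Cheng, E. Ribeiro Jr and D. Zhou, Volume growth estimates for Ricci solitons and quasi-Einstein manifolds, arXiv:2004.14426.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic partial differential equations of second order, 2nd ed., Springer, 1983.

\bibitem{H} R. Hamilton, The formation of singularities in the Ricci flow, Surveys in Differential Geometry II, International Press, 1995, 7--136.

\bibitem{LW} Y. Li and B. Wang, Heat kernel on Ricci shrinkers, Calc. Var. Partial Differential Equations 59 (2020), Paper No. 194; arXiv:1901.05691.

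\bibitem{M} F. Morgan, Manifolds with density, Notices Amer. Math. Soc. 52 (2005), 853--858.

\bibitem{MW1} O. Munteanu and J. Wang, Analysis of weighted Laplacian and applications to Ricci solitons, Comm. Anal. Geom. 20 (2012), 55--94.

\bibitem{MW} O. Munteanu and J. Wang, Geometry of manifolds with densities, Adv. Math. 259 (2014), 269--305. Statements are numbered as in arXiv:1211.3996.

\bibitem{WW} G. Wei and W. Wylie, Comparison geometry for the Bakry--Emery Ricci tensor, J. Differential Geom. 83 (2009), 377--405.

\bibitem{Y} S.-T. Yau, Some function-theoretic properties of complete Riemannian manifold and their applications to geometry, Indiana Univ. Math. J. 25 (1976), 659--670.

\end{thebibliography}

\end{document}
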